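\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}
\date{}

\begin{document}

\begin{flushleft}
{\Large\bf Stop-and-go imitation builds the same traveling pulse from every initial condition: global stability and exact finite groups in a sheep model}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Aza\"is et al.\ modelled a group of sheep as individuals that start when others walk ahead of them and stop when others stand behind them.
For their minimal model they found a $\sech^2$ traveling pulse, and their simulations suggested that it attracts every initial condition.
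We prove this for all integrable initial densities and for imitation of any strength and any asymmetry.
Convergence is exponential for a localised group. For a group with power-law tails, the error decays with the same power of time.
The proof rests on a free energy which decreases along the kinetic equations.
Next, we solve the individual-based minimal model in the steady regime, for every group size.
The gaps between neighbours are independent exponential variables, and the group speed is explicit.
A finite group is slower than the pulse exactly when departures are imitated more strongly than stops.
Finally, we classify the pulses of the complete non linear model. Superlinear stimulation can produce several pulses, so global convergence does not extend to all exponents.

\section*{Introduction}

Many gregarious animals move in bouts separated by pauses, and remain together by imitating each other's starts and stops~\cite{Azais,Gomez}.
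Aza\"is, Blanco, Bon, Fournier, Pillot and Gautrais~\cite{Azais} measured these imitation rules in sheep and wrote the corresponding kinetic equations.
Their main analytical result is an explicit traveling pulse for a minimal version of the model.

An explicit solution does not tell whether a group will ever reach it.
In~\cite{Azais}, convergence to the pulse is conjectured from simulations, and a difference in speed between small groups and the kinetic equations is left unexplained.
For related switching models, traveling waves have been obtained through an exact linearisation~\cite{RW,HFG} or by phase plane analysis~\cite{BN}.
Neither approach settles these two questions, as we explain in the Discussion.

Our first aim is to prove the convergence conjecture for the minimal model, and to find how fast the pulse forms.
Our second aim is to describe a finite group exactly, with no continuum approximation.
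Both results come from one cancellation between transport and imitation.

\section*{Biological background}

We recall the model of~\cite{Azais}.
A group of size $N$ progresses along a line, and each individual is either stopped or walking at speed $v>0$.
Let $A^+$ be the number of walkers ahead of an individual, and $I^-$ the number of stopped individuals behind it.
It starts at rate $K_A$ and stops at rate $K_I$, where
\begin{equation}\label{full}
K_A=\mu_A+\alpha_A\frac{(A^+)^{\beta_A}}{(N-A^+)^{\gamma_A}},\qquad
K_I=\mu_I+\alpha_I\frac{(I^-)^{\beta_I}}{(N-I^-)^{\gamma_I}} .
\end{equation}
The exponents fitted to sheep are $\beta_A=0.6$, $\gamma_A=0.7$ and $\beta_I=\gamma_I=0.5$.
In the kinetic description, the densities $A(x,t)$ of walking and $I(x,t)$ of stopped individuals obey
\begin{equation}\label{kin}
\partial_tA+v\,\partial_xA=R,\qquad \partial_tI=-R,\qquad R=K_AI-K_IA,
\end{equation}
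with $A^+=\int_x^\infty A$ and $I^-=\int_{-\infty}^xI$.
The total density $\eta=A+I$ has mass $N$.

\subsection*{Minimal model and its pulse}

The minimal model keeps linear stimulation and drops inhibition:
\begin{equation}\label{min}
K_A=\mu_A+\alpha_AA^+,\qquad K_I=\mu_I+\alpha_II^- .
\end{equation}
We assume throughout that $\mu_A,\mu_I>0$, $\alpha_A,\alpha_I\ge0$ and $\alpha_A+\alpha_I>0$.
These parameters may depend on $N$, so the variant $\mu_I=\mu_I^*/N$ of~\cite{Azais} is included.
The rates~\eqref{min} lie between $\Kmin=\min(\mu_A,\mu_I)$ and $\Kmax=\max(\mu_A+\alpha_AN,\mu_I+\alpha_IN)$.

Put $\kappa=(\alpha_A+\alpha_I)/(2v)$ and, for $0\le M\le N$,
\begin{equation}\label{pq}
p(M)=\mu_A+\frac{\alpha_AM}{2},\quad q(M)=\mu_I+\frac{\alpha_I(N-M)}{2},\quad f(M)=(N-M)p(M)-Mq(M).
\end{equation}
The polynomial $f$ has degree at most two and $f(0)>0>f(N)$.
It has therefore a single root in $(0,N)$, which we write $bN$.
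The pulse found in~\cite{Azais} is $(A,I)=U_*(x-ct)$, with
\begin{equation}\label{pulse}
U_*=\big(bn,\,(1-b)n\big),\qquad n(y)=\frac{\kappa N^2}{4}\sech^2\Big(\frac{\kappa Ny}{2}\Big),\qquad c=bv .
\end{equation}

\section*{Emergence of the traveling pulse}

\subsection*{A free energy for the kinetic equations}

There are no forces in the model, and its interactions are not reciprocal.
It has nevertheless an $H$-theorem.
Let $M(t)=\int A\,dx$ be the walking mass, and define
\begin{equation}\label{F}
\mathcal F=\int(A\ln A+I\ln I)\,dx+\frac\kappa2\iint|x-x'|\,\eta(x)\eta(x')\,dx\,dx'+\int_0^M\ln\frac{q(u)}{p(u)}\,du .
\end{equation}
We show in Appendix 1 that, for a dense class of initial conditions of Eqs~\eqref{kin}--\eqref{min},
\begin{equation}\label{H}
\frac{d\mathcal F}{dt}=-\int\big[K_AI\,h(\chi)+K_IA\,h(1/\chi)\big]dx\le0,
\end{equation}
where $\chi=q(M)A/(p(M)I)$ and $h(\chi)=\chi-1-\ln\chi$.
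Imitation thus acts as an attraction of constant strength between all pairs of individuals.
The dissipation vanishes only if the moving fraction $A/\eta$ equals $b$ everywhere.

\subsection*{Convergence from any initial condition}

Write $U=(A,I)$ and $\|U\|=\int(|A|+|I|)\,dx$.
We locate the group by the smallest median $X(t)$ of $\eta(\cdot,t)$, and choose the origin so that $X(0)=0$.
The distance to the pulse and the initial tail mass are
\[
d(t)=\|U(\cdot+X(t),t)-U_*\|,\qquad \tau(r)=\int_{|x|>r}\eta(x,0)\,dx .
\]

\begin{theorem}\label{main}
There are constants $\lambda,\theta,C_0>0$, depending only on $N$ and the individual parameters, with the following property.
For every nonnegative integrable initial condition of mass $N$, there is a constant $C$ such that the solution of Eqs~\eqref{kin}--\eqref{min} satisfies, for all $t\ge0$,
\begin{equation}\label{rate}
\tau(2vt)-2Ne^{-\kappa Nvt}\ \le\ d(t)\ \le\ C\big[e^{-\lambda t}+\tau(\theta t)\big]
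\end{equation}
and $d(t)\le C_0\,d(0)$. Moreover $X(t)/t\to c$.

If $\int|x|\eta(x,0)\,dx<\infty$, then $X(t)-ct$ has a finite limit $x_\infty$.
If $\tau$ decays exponentially, then so does $\|U(\cdot,t)-U_*(\cdot-ct-x_\infty)\|$.
\end{theorem}

The proof is given in Appendix 1.
Since $\tau(r)\to0$, every solution converges to the pulse.
No smoothness, finite moment or initial proximity to the pulse is required.
In particular, there is no other pulse and no periodically pulsating group, and subgroups always merge.
The bound $d(t)\le C_0d(0)$ shows that disturbing a small fraction of the group, however far it is displaced, has a proportionally small effect on the shape at all later times.

The two sides of Eq~\eqref{rate} match.
If $\tau(r)$ is of order $r^{-a}$ for some $a>0$, then $d(t)$ is exactly of order $t^{-a}$.
The formation of the pulse is then limited by the time needed to collect distant individuals.

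\subsection*{Group size effects}

We now return to individuals, with an integer $N\ge2$.
Individual $i$ has position $x_i$, state $\sigma_i\in\{0,1\}$ and speed $v\sigma_i$.
It switches at the rates~\eqref{min}, counting individuals strictly ahead or strictly behind.
Let $k=\sum_i\sigma_i$ be the number of walkers, and put
\[
w_0=1,\qquad w_k=\prod_{l=0}^{k-1}\frac{p(l)}{q(l+1)} .
\]

\begin{theorem}\label{finite}
From every initial configuration, the law of the relative positions and states converges in total variation to the probability density
\begin{equation}\label{pi}
\pi(x,\sigma)\ \propto\ w_k\,\exp\Big(-\kappa\sum_{i<j}|x_i-x_j|\Big).
\end{equation}
Almost surely, $x_i(t)/t$ converges for every $i$ to
\begin{equation}\label{cN}
c_N=\frac vN\,\frac{\sum_{k=0}^Nk\binom Nk w_k}{\sum_{k=0}^N\binom Nk w_k}.
\end{equation}
This speed compares with the pulse speed $c$, for the same $N$, as follows:
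\begin{equation}\label{sign}
\sgn(c-c_N)=\sgn(\alpha_A-\alpha_I),\qquad |c-c_N|\le\frac{v\,\Kmax}{4\Kmin^2}\,|\alpha_A-\alpha_I| .
\end{equation}
\end{theorem}

The proof, and the consequences below, are derived in Appendix 2.
Under $\pi$, the states are independent of the positions.
The gaps between consecutive individuals are independent, and the $l$-th gap is exponential with mean $1/[\kappa\,l(N-l)]$.
The mean distance from the last individual to the first is therefore
\begin{equation}\label{extent}
\frac{4v}{N(\alpha_A+\alpha_I)}\sum_{l=1}^{N-1}\frac1l ,
\end{equation}
whatever the spontaneous rates.
In large groups these gaps reproduce the $\sech^2$ profile.
If $\mu_A$, $\mu_I$, $N\alpha_A$ and $N\alpha_I$ are held fixed, Eq~\eqref{sign} also gives $c_N-c=O(1/N)$.

In small groups the two speeds can differ widely.
Spontaneous switches are rare in sheep, so let $\mu_A,\mu_I\to0$ at a fixed ratio, with $N$ and $\alpha_A,\alpha_I>0$ fixed.
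The group is then almost always entirely stopped or entirely walking, and
\begin{equation}\label{rare}
c_N\ \longrightarrow\ v\,\frac{\mu_A\alpha_A^{N-1}}{\mu_A\alpha_A^{N-1}+\mu_I\alpha_I^{N-1}} .
\end{equation}
In the same limit, the kinetic speed $c$ tends to $v$ if $\alpha_A>\alpha_I$ and to $0$ if $\alpha_A<\alpha_I$.

\subsection*{Sensitivity of the pulse to the exponents}

We finally consider the complete rates~\eqref{full}, written as $K_A=F(A^+)$ and $K_I=G(I^-)$.
We take $\alpha_\bullet,\beta_\bullet>0$ and $0\le\gamma_\bullet<1$, which includes the fitted values.
By a pulse we mean a nonnegative solution of Eq~\eqref{kin} of mass $N$, with both states present, which is translated at constant speed.

\begin{theorem}\label{nonlin}
Up to translation, pulses are in one-to-one correspondence with the roots $b\in(0,1)$ of
\begin{equation}\label{speed}
\frac1{b^2}\int_0^{bN}F(u)\,du=\frac1{(1-b)^2}\int_0^{(1-b)N}G(u)\,du .
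\end{equation}
The pulse has speed $bv$ and uniform moving fraction $b$. Its cumulative mass $m(y)$ solves
\begin{equation}\label{profile}
m'=H_b(m),\qquad H_b(m)=\frac1v\int_0^m\Big[\frac{F(b(N-u))}{b}-\frac{G((1-b)u)}{1-b}\Big]du .
\end{equation}
There is always at least one pulse.
There is exactly one if $\gamma_A=\gamma_I=0$ and $\beta_A,\beta_I\le1$.
There are at least three if $F(u)=G(u)=\mu+\alpha u^\beta$ with $\alpha(\beta-1)(N/2)^\beta>\mu(\beta+1)$.
\end{theorem}

The proof is given in Appendix 3.
For every $\beta>1$, a large enough group can thus travel steadily at several speeds, and no single pulse attracts all initial conditions.
The linear stimulation of Theorem~\ref{main} lies at the edge of this regime.

\section*{Discussion}

The minimal model can be analysed completely because of the number $P$ of pairs made of a walker and a stopped individual behind it.
The total rate of imitation is $(\alpha_A+\alpha_I)P$.
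The same pairs are the ones that move apart, so $P$ also governs the growth of the sum of pairwise distances.
With the weight $\kappa$, the two contributions cancel, and what remains depends only on the number of walkers.
This gives both Eq~\eqref{H} and Eq~\eqref{pi}.

\medskip
The closest solvable model is that of Hongler, Filliger and Gallay~\cite{HFG}, in which agents with two velocities imitate those ahead.
It reduces to the Ruijgrok--Wu equations~\cite{RW}, which a logarithmic transformation makes linear.
The sheep model has this structure when $\alpha_A=\alpha_I$, since the quadratic part of $R$ is then proportional to $\partial_x(A^+I^-)$.
That reduction is lost when $\alpha_A\ne\alpha_I$, and our proofs do not use it.
Banerjee and Nguyen~\cite{BN} recently studied a jump version of the model of~\cite{HFG}.
They prove the mean-field limit over finite times and construct traveling waves, and they leave the link with the long-time behaviour of finite groups for future work.

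Attraction to traveling waves is known for particles of a single type whose jump rate depends on their rank~\cite{Stolyar}.
For run-and-tumble equations, exponential relaxation has been proved in linear and weakly non linear settings~\cite{MW,EY}. Our estimate at frozen rates follows the same approach.
For run-and-tumble particles coupled by rank-dependent forces, steady states have been computed for two particles and for infinitely many (see~\cite{TLD} and references therein).
We know of no earlier proof of global convergence for Eqs~\eqref{kin}--\eqref{min} with general imitation rates, nor of an exact steady state of this model for all group sizes.

\medskip
Each factor of Eq~\eqref{pi} is familiar in another context.
The spatial factor is the equilibrium of the one-dimensional self-gravitating gas, whose $\sech^2$ limit is classical~\cite{Rybicki}.
Independent exponential gaps also arise for Brownian particles with rank-dependent drifts~\cite{PP}.
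The law of $k$ is that of a birth and death chain like Kirman's recruitment model~\cite{Kirman}, although $k(t)$ is not in general a Markov process here.
Balancing transport against velocity switches is the principle of the zig-zag sampler~\cite{BFR}, and obtaining a Lyapunov functional from an $N$-particle steady state is a known strategy~\cite{BDFR}.
What is new is that the imitation rules of~\cite{Azais} have this structure exactly.

\medskip
Theorems~\ref{main} and~\ref{finite} concern the minimal model, and the exponent $\lambda$ is not explicit.
For the fitted exponents, Theorem~\ref{nonlin} gives the pulses but not their stability, which remains open.
The simulations of small groups in~\cite{Azais} used the fitted exponents, so the sign rule~\eqref{sign} does not apply to them directly.

\section*{Appendix 1: Convergence to the pulse for the minimal model}

We first use the free energy to show that every solution comes arbitrarily close to the pulse.
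We then show that a solution which comes close stays close, and we obtain the rate.
Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $N$ and the individual parameters. A subscript marks any further dependence.

\subsection*{Preliminaries}

The map $U\mapsto R$ is Lipschitz on bounded sets of $L^1$.
Equation~\eqref{kin}, integrated along characteristics, has therefore a unique local solution, continuous in time with values in $L^1$.
Writing $|A|$ and $|I|$ inside the rates shows that it stays nonnegative.
Its mass is conserved, so it is global.

Let $m(x,t)=\int_{-\infty}^x\eta$.
Since $\partial_tm=-vA\le0$ and $(\partial_t+v\partial_x)m=vI\ge0$, we have for $t'\ge0$
\begin{equation}\label{cone}
m(x,t+t')\le m(x,t)\le m(x+vt',t+t'),\qquad 0\le X(t+t')-X(t)\le vt' .
\end{equation}

We call $V$ a \emph{passive solution} if it solves the linear system~\eqref{kin} with the rates generated by $U$.
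This linear evolution preserves sign and mass, so $\|U(t)-V(t)\|$ is nonincreasing.
Passive solutions let us discard the tails of $U$ with an error that never grows.

We record three identities. Put $s=b(1-b)$ and $m_*(y)=\int_{-\infty}^yn=N/(1+e^{-\kappa Ny})$. First,
\begin{equation}\label{logistic}
n=\kappa m_*(N-m_*),\qquad n'/n=\kappa(N-2m_*),\qquad (n'/n)'=-2\kappa n .
\end{equation}
Next, for any density $\eta$ of mass $N$, the relation $f(bN)=0$ gives
\begin{equation}\label{balance}
(1-b)K_A-bK_I=vs\kappa(N-2m)\qquad\text{when }U=(b\eta,(1-b)\eta).
\end{equation}
Last, $f(M)/(bN-M)$ is affine, with values $\mu_A/b$ at $0$ and $\mu_I/(1-b)$ at $N$. Hence
\begin{equation}\label{froot}
f(M)=(bN-M)\,\Theta(M),\qquad \Theta\ge\Kmin\ \text{ on }[0,N].
\end{equation}

\subsection*{Decay of the free energy}

We measure the departure from the moving fraction $b$ by $j=(1-b)A-bI$, so that $A=b\eta+j$ and $I=(1-b)\eta-j$.

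\begin{lemma}\label{mean}
For every solution, $t^{-1}\int_0^t\|j(t')\|_{L^1}\,dt'\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$.
Choose a passive solution $V$ of mass $N$ with $\|U(0)-V(0)\|\le\varepsilon$, whose two initial components lie between positive multiples of $e^{-|x|}$.
To do so, truncate $U(0)$, add a small multiple of $e^{-|x|}$ and normalise.
Such two-sided bounds persist on bounded time intervals because the rates are bounded, and they justify the differentiations below.

In this proof $(A,I)$ denotes $V$, and $\eta,M,p,q,\chi,\mathcal F,K_A,K_I$ are computed from $V$.
The rates that actually drive $V$ are written $k_A,k_I$. They equal $K_A,K_I$ up to a uniform $O(\varepsilon)$.

The first and third terms of Eq~\eqref{F} have total derivative
\begin{equation}\label{dent}
\int(k_AI-k_IA)\ln\chi=-\mathcal D+\int k_A\Big(\frac qpA-I\Big)+\int k_I\Big(\frac pqI-A\Big),
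\end{equation}
where $\mathcal D=\int[k_AI\,h(\chi)+k_IA\,h(1/\chi)]$.
Let $P=\iint_{x>x'}A(x)I(x')$. Then
\begin{gather*}
\int K_AA=pM,\qquad \int K_II=q(N-M),\\
\int K_AI=\mu_A(N-M)+\alpha_AP,\qquad \int K_IA=\mu_IM+\alpha_IP .
\end{gather*}
The last two integrals of Eq~\eqref{dent} therefore add up to
\[
(\alpha_A+\alpha_I)\big[\tfrac12M(N-M)-P\big]+O(\varepsilon).
\]
Since $\partial_t\eta=-v\partial_xA$, the second term of Eq~\eqref{F} has derivative
\[
v\kappa\iint\sgn(x-x')A(x)\eta(x')=v\kappa\,[2P-M(N-M)],
\]
where pairs of walkers drop out by antisymmetry.
As $2v\kappa=\alpha_A+\alpha_I$, we obtain
\begin{equation}\label{Heps}
d\mathcal F/dt=-\mathcal D+O(\varepsilon).
\end{equation}
If $U(0)$ itself has the two-sided bounds, we can take $V=U$, and this is Eq~\eqref{H}.

The free energy is bounded below.
Indeed, if $\bar x$ is the centre of mass, Jensen's inequality gives $\iint|x-x'|\eta\eta\ge N\int|x-\bar x|\eta$.
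Applying $u\ln u+au\ge-e^{-1-a}$ with $a=\kappa N|x-\bar x|/2$ to $u=A$ and $u=I$ then gives $\mathcal F\ge-C$.
Hence $\limsup t^{-1}\int_0^t\mathcal D\le C\varepsilon$.

Next, $pI\,h(\chi)+qA\,h(1/\chi)=(qA-pI)\ln\chi\ge(qA-pI)^2/(qA+pI)$.
By the Cauchy--Schwarz inequality, $\|qA-pI\|_{L^1}\le C\sqrt{\mathcal D}$.
The integral of $pI-qA$ is $f(M)$, so Eq~\eqref{froot} gives $|M-bN|\le C\sqrt{\mathcal D}$.
At $M=bN$ the vector $(p,q)$ is a positive multiple of $(b,1-b)$.
Thus $\|(1-b)A-bI\|_{L^1}\le C\sqrt{\mathcal D}$.

Returning to $U$, the upper limit of the average in the lemma is at most $C\sqrt\varepsilon+\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection*{Approach to the wave profile}

\begin{lemma}\label{approach}
For every solution, $\liminf_{t\to\infty}d(t)=0$.
\end{lemma}

\begin{proof}
Fix $\Delta\in(0,1)$. By Lemma~\ref{mean}, there are arbitrarily large times $t$ with
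\[
\|j(t)\|_{L^1}+\|j(t+\Delta)\|_{L^1}+\frac1\Delta\int_t^{t+\Delta}\|j\|_{L^1}\le\Delta^2 ,
\]
since the left side has zero long-time average.
Take $\eta$, $m$ and $X$ at such a time, and let a bar denote the average over $[t,t+\Delta]$.

On this interval $I$ changes by $O(\Delta)$ in $L^1$, because $\partial_tI=-R$.
Also $(1-b)A=bI+j$ at all times.
So the average distance from $U$ to the fixed pair $(b\eta,(1-b)\eta)$ is $O(\Delta)$.
By Eq~\eqref{balance} and the Lipschitz property of $R$,
\[
\bar A=b\eta+O_{L^1}(\Delta),\qquad \bar R=vs\kappa\,\eta(N-2m)+O_{L^1}(\Delta).
\]
Averaging the exact equation $\partial_tj+v(1-b)\partial_xA=R$ now gives
\[
\partial_x\bar A=b\kappa\,\partial_x[m(N-m)]+O_{L^1}(\Delta).
\]
In particular $\bar A\in W^{1,1}$, so it vanishes at $-\infty$.
Integrating, $\bar A=b\kappa m(N-m)+O(\Delta)$ uniformly in $x$.
Comparing the two expressions of $\bar A$, we get for every $Y>0$
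\[
\int_{X-Y}^{X+Y}|\partial_xm-\kappa m(N-m)|\,dx\le C_Y\Delta .
\]
The function $m_*$ solves this logistic equation exactly, and $m(X)=m_*(0)$.
Gronwall's lemma gives $|m(X+y)-m_*(y)|\le C_Y\Delta$ for $|y|\le Y$, and then
$\int_{-Y}^Y|\eta(X+y)-n(y)|\,dy\le C_Y\Delta$.
Both densities have mass $N$, so
\[
d(t)\le C_Y\Delta+2\int_{|y|>Y}n .
\]
Choose $Y$ large, then $\Delta$ small.
\end{proof}

\subsection*{Linearised dynamics in the moving frame}

We work in the frame $y=x-ct$. The rates generated by the pulse are
\[
K_A^*=\mu_A+\alpha_Ab(N-m_*),\qquad K_I^*=\mu_I+\alpha_I(1-b)m_* .
\]
For pairs $u=(u_A,u_I)$ and $W=(W_A,W_I)$, define
\begin{align*}
L_0u&=\big(-v(1-b)u_A',\ vb\,u_I'\big)+(K_A^*u_I-K_I^*u_A)\,(1,-1),\\
Q(u,W)&=\Big(\alpha_AW_I\int_y^\infty u_A-\alpha_IW_A\int_{-\infty}^yu_I\Big)(1,-1).
\end{align*}
If $U=U_*+u$, passive solutions obey $\partial_tV=L_0V+Q(u,V)$.
Also $L_0U_*=0$, by Eqs~\eqref{logistic} and~\eqref{balance}.
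The linearised operator is $Lu=L_0u+Q(u,U_*)$.

We use the norm
\[
\|u\|_\delta=\int e^{\delta|y|}(|u_A|+|u_I|)\,dy,\qquad \delta=\tfrac12\min\big(s\kappa N,\ (\mu_A+\mu_I)/v\big).
\]
The pulse and its derivatives have finite norm, and
\begin{equation}\label{Q}
\|Q(u,W)\|_\delta\le C\,\|u\|\,\|W\|_\delta .
\end{equation}
Let $E_0$ be the space of pairs with finite norm and zero mass, $\int(u_A+u_I)=0$.
It is invariant under the strongly continuous semigroups $S_0(t)$ and $S(t)$ generated by $L_0$ and $L$.

\begin{lemma}\label{linear}
There is $\lambda_1>0$ such that, for every real $g\in E_0$, some real number $\xi_0$ satisfies
$\|S(t)g-\xi_0U_*'\|_\delta\le Ce^{-\lambda_1t}\|g\|_\delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
\emph{Frozen rates.}
We use Harris' theorem in the following form~\cite{HM}.
Let a Markov kernel $\mathcal P$ satisfy $\mathcal P\phi\le a\phi+K$, with $\phi\ge0$ and $0<a<1$.
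Suppose that its transition probabilities from the set $\{\phi\le K'\}$ dominate a common nonzero measure, for some $K'>2K/(1-a)$.
Then the powers of $\mathcal P$ decay geometrically on signed measures of zero mass, in the total variation norm with weight $1+\phi$.

The semigroup $S_0$ transports the law of one individual with speed $v(\sigma-b)$ and rates $K_A^*,K_I^*$.
Let $\mathcal G$ be the generator of this process. Put $\ell(y)=v/(K_A^*+K_I^*)$ and
\[
\phi(y,\sigma)=\cosh\delta y+\delta\,\ell(y)(\sigma-b)\sinh\delta y .
\]
Since $\delta\ell\le1/2$, $\phi$ is comparable to $e^{\delta|y|}$. Using Eq~\eqref{balance},
\[
\mathcal G\phi=\delta v\big[\ell s\kappa(N-2m_*)+\ell'(\sigma-b)^2\big]\sinh\delta y+\delta^2v\ell(\sigma-b)^2\cosh\delta y .
\]
As $y\to\pm\infty$, we have $N-2m_*\to\mp N$ and $\ell'\to0$.
Since $\delta<s\kappa N$, it follows that $\mathcal G\phi\le a_0(C-\phi)$ for some $a_0>0$.
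The kernel at time $t$ thus satisfies the first condition, with $K/(1-a)=C$ independent of $t$.

For the second condition, start in a bounded set and fix a large $t$.
Consider paths that end in the walking state after one or two switches.
The rates are bounded above and below, so the time spent walking has a density bounded below on compact subsets of $(0,t)$.
The final position then has a density bounded below on $[0,1]$, uniformly in the starting point.
Harris' theorem gives $\lambda_0>0$ with
\begin{equation}\label{S0}
\|S_0(t)g\|_\delta\le Ce^{-\lambda_0t}\|g\|_\delta,\qquad g\in E_0 .
\end{equation}

\emph{Reduction to eigenvalues.}
The operator $u\mapsto Q(u,U_*)$ is compact on $E_0$.
Indeed, the primitives of a bounded sequence have a pointwise convergent subsequence by Helly's theorem, and $ne^{\delta|y|}$ is integrable.
A compact perturbation of the generator of an exponentially decaying semigroup generates a quasi-compact semigroup~\cite[Section V.3]{EN}.
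By the same reference, the spectrum of $L$ in $\{\re\zeta\ge0\}$ then consists of finitely many eigenvalues of finite algebraic multiplicity, and $S(t)$ decays exponentially on the complementary spectral subspace.
It remains to show, in the complexified space, that the only such eigenvalue is $0$, with eigenvectors proportional to $U_*'$ and no Jordan block.

\emph{Integrability.}
Let $\re\zeta\ge0$, and let $(\zeta-L)u$ be a multiple of $U_*'$, possibly zero.
Then $W=(\zeta-L_0)u$ belongs to $E_0$, and $|W|\le C_uU_*$ in each component.
Positivity and $S_0(t)U_*=U_*$ give $|S_0(t)W|\le C_uU_*$.
With Eq~\eqref{S0}, this yields $\int|S_0(t)W|^2/n\le C_ue^{-\lambda_0t}$.
Hence $u=\int_0^\infty e^{-\zeta t}S_0(t)W\,dt$ lies in $L^2(dy/n)$.
So does $u'$, by the equation, since neither transport speed vanishes.

Put
\[
\rho=u_A+u_I,\qquad j=(1-b)u_A-bu_I,\qquad z=\int_{-\infty}^y\rho=-\int_y^\infty\rho,\qquad \psi=n\,(z/n)' .
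\]
As $n$ is comparable to $e^{-\kappa N|y|}$, Young's convolution inequality on each half-line gives $z\in L^2(dy/n)$.
By Eq~\eqref{logistic}, $\psi=\rho-zn'/n$ and $\psi'=\rho'-\rho n'/n+2\kappa nz$ lie in this space too.
This justifies the integrations by parts below.

\emph{A quadratic identity.}
Write $J^+=\int_y^\infty j$, $J^-=\int_{-\infty}^yj$ and $J=\int j$.
Then $\int_y^\infty u_A=J^+-bz$ and $\int_{-\infty}^yu_I=(1-b)z-J^-$.
Using Eq~\eqref{balance}, the equation $Lu=\zeta u$ becomes
\begin{gather}
\zeta z=-vj,\qquad\text{hence}\qquad \zeta\psi=-vn\,(j/n)',\label{ez}\\
\zeta j+v(1-2b)j'+vs\psi'=-(K_A^*+K_I^*)j+n\big[\alpha_A(1-b)J^++\alpha_IbJ^-\big].\label{ej}
\end{gather}
Introduce
\begin{gather*}
\Lambda(y)=K_A^*+K_I^*+\frac{v(1-2b)}2\,\frac{n'}n=\frac{K_A^*}{2b}+\frac{K_I^*}{2(1-b)}>0,\\
\Gamma=\frac{\mu_A}b+\frac{\alpha_AN}2=\frac{\mu_I}{1-b}+\frac{\alpha_IN}2,\qquad
\nu=\frac{\alpha_A(1-b)+\alpha_Ib}2,\qquad \omega=\frac\nu\Gamma .
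\end{gather*}
The two forms of $\Lambda$ agree by Eq~\eqref{balance}, and those of $\Gamma$ because $f(bN)=0$. They give
\begin{equation}\label{gap}
\int n\Lambda=N\Gamma,\qquad \Gamma-N\nu=\frac{1-b}b\mu_A+\frac b{1-b}\mu_I>0 .
\end{equation}
In particular $N\omega<1$.

Multiply Eq~\eqref{ej} by $\bar j/n$, where the bar now denotes complex conjugation, then integrate and take real parts.
By Eq~\eqref{ez}, $v\int\psi'\bar j/n=\bar\zeta\int|\psi|^2/n$. Also $\re\int\bar jJ^\pm=|J|^2/2$. Thus
\begin{equation}\label{en1}
\re\zeta\int\frac{|j|^2+s|\psi|^2}n=-\int\frac{\Lambda|j|^2}n+\nu|J|^2 .
\end{equation}
Integrating Eq~\eqref{ej} itself, with $\int nJ^+=\int m_*j$ and $\int nJ^-=\int(N-m_*)j$, gives
\begin{equation}\label{en2}
\zeta J=\int\big[\alpha_A(1-b)m_*+\alpha_Ib(N-m_*)-K_A^*-K_I^*\big]j=\int(\Gamma+N\nu-2\Lambda)\,j .
\end{equation}
Multiply Eq~\eqref{en2} by $\omega\bar J$ and subtract its real part from Eq~\eqref{en1}.
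By Eq~\eqref{gap}, the right side becomes a square:
\begin{equation}\label{en3}
\re\zeta\,\Big[\int\frac{|j|^2+s|\psi|^2}n-\omega|J|^2\Big]=-\int\frac\Lambda n\,|j-\omega Jn|^2 .
\end{equation}

The bracket is nonnegative, since $|J|^2\le N\int|j|^2/n$ and $N\omega<1$.
So $j=\omega Jn$. Integrating gives $J=N\omega J$, hence $J=0$ and $j=0$.
Equation~\eqref{ej} now gives $\psi'=0$, so $\psi=0$ and $z$ is a multiple of $n$.
Thus $u$ is a multiple of $U_*'$, and $\zeta=0$ by Eq~\eqref{ez} if $u\ne0$.

Finally, suppose that $Lu=U_*'$.
Summing the two components gives $-vj'=n'$, so $j=-n/v$.
The $j$-component of $U_*'$ vanishes, so Eqs~\eqref{ej} and~\eqref{en2} hold with $\zeta=0$.
This gives $0=N(\Gamma-N\nu)/v$, which contradicts Eq~\eqref{gap}.
\end{proof}

\subsection*{Contraction near the pulse}

We first note that, for $0\le t'\le T$,
\begin{equation}\label{short}
\|U(\cdot+X(t)+ct',t+t')-U_*\|+|X(t+t')-X(t)-ct'|+d(t+t')\le C_T\,d(t).
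\end{equation}
The first term is bounded by Gronwall's lemma.
The shift $\xi=X(t+t')-X(t)-ct'$ then satisfies $|m_*(\xi)-N/2|\le C_Td(t)$, and $|\xi|\le vT$ by Eq~\eqref{cone}.
Since $m_*'>0$, this bounds the second term. The bound on the third follows from $U_*'\in L^1$.

For a passive solution $V$, put $d_\delta(t)=\|V(\cdot+X(t),t)-U_*\|_\delta$, where $X$ is still the median of $U$.
The next lemma requires $d_\delta$ to be finite, but not small.

\begin{lemma}\label{step}
There are $T,d_*,C_1>0$, depending only on $N$ and the individual parameters, such that $d(t)\le d_*$ and $\|U(t)-V(t)\|\le\varepsilon$ imply
\[
d_\delta(t+T)\le\tfrac12d_\delta(t)+C_1\varepsilon .
\]
\end{lemma}

\begin{proof}
Translate so that $t=0$ and $X(0)=0$, and abbreviate $d=d(0)$, $d_\delta=d_\delta(0)$.
In the moving frame put $u=U-U_*$ and $g=V-U_*$. Then
\[
\partial_tg=Lg+Q(u-g,U_*)+Q(u,g).
\]
On $[0,T]$ we have $\|u-g\|\le\varepsilon$ and $\|u\|\le\min(2N,C_Td)$.
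Equation~\eqref{Q} and Gronwall's lemma give $\|g\|_\delta\le C_T(d_\delta+\varepsilon)$.
By Duhamel's formula,
\[
\|g(T)-S(T)g(0)\|_\delta\le C_T(d\,d_\delta+\varepsilon).
\]
The mass of $g(0)$ is at most $\varepsilon$ in absolute value, so subtracting an $O(\varepsilon)$ multiple of $U_*$ brings it into $E_0$.
Lemma~\ref{linear} then provides $\xi_0$ with
\begin{equation}\label{err}
\|g(T)-\xi_0U_*'\|_\delta+\varepsilon\le\mathcal E,\qquad \mathcal E=(Ce^{-\lambda_1T}+C_Td)\,d_\delta+C_T\varepsilon .
\end{equation}

It remains to recentre at the new median. Let $\xi=X(T)-cT$.
By Eq~\eqref{short}, $|\xi|\le C_Td$, which is at most $1$ if $d_*$ is small enough.
The definition of the median and Eq~\eqref{err} give
\[
|m_*(\xi)-N/2+\xi_0n(\xi)|\le\mathcal E .
\]
Since $m_*(\xi)-N/2=\xi n(\xi)+O(\xi^2)$, we get $|\xi+\xi_0|\le C(\mathcal E+\xi^2)$. Now
\[
V(T)-U_*(\cdot-\xi)=\big[U_*-U_*(\cdot-\xi)-\xi U_*'\big]+(\xi+\xi_0)U_*'+\big[g(T)-\xi_0U_*'\big].
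\]
Each term has weighted norm at most $C(\mathcal E+\xi^2)$, and a translation by $\xi$ multiplies this norm by at most $e^\delta$.
Also $\xi^2\le C_Td^2\le C_Td\,(d_\delta+\varepsilon)$. Therefore
\[
d_\delta(T)\le(Ce^{-\lambda_1T}+C_Td)\,d_\delta+C_T\varepsilon ,
\]
with $C$ independent of $T$. Choose $T$ large, then $d_*$ small.
\end{proof}

\subsection*{Complete estimate in the field frame}

We can now prove Theorem~\ref{main}.

\emph{Stability.}
Given $t_0$, start a passive solution from $V(t_0)=U_*(\cdot-X(t_0))$, so that $d_\delta(t_0)=0$ and $\varepsilon=d(t_0)$.
Suppose that $(2C_1+1)\varepsilon\le d_*$. By Lemma~\ref{step} and induction on $k$,
\[
d_\delta(t_0+kT)\le2C_1\varepsilon,\qquad d(t_0+kT)\le(2C_1+1)\varepsilon\le d_* .
\]
With Eq~\eqref{short}, this gives $d(t)\le C_0d(t_0)$ for all $t\ge t_0$.
Since $d\le2N$, enlarging $C_0$ removes the assumption on $\varepsilon$.
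Lemma~\ref{approach} now implies $d(t)\to0$.

\emph{Upper bound.}
From here on, constants may depend on the initial condition.
Fix $t_0$ such that $d\le d_*$ on $[t_0,\infty)$.
For $r\ge0$, start a passive solution from the restriction of $U(0)$ to $[-r,r]$, so that $\varepsilon=\tau(r)$.
At time $t_0$ it is supported in $[-r,r+vt_0]$, so $d_\delta(t_0)\le Ce^{\delta r}$.
Iterating Lemma~\ref{step} and using Eq~\eqref{short},
\[
d(t)\le C\big[2^{-t/T}e^{\delta r}+\tau(r)\big],
\]
with $C$ independent of $r$ and $t$.
Take $r=\theta t$, with $\lambda=\ln2/(2T)$ and $\theta=\lambda/\delta$.

\emph{Lower bound.}
By Eq~\eqref{cone}, the mass outside $[-vt,2vt]$ at time $t$ is at least $\tau(2vt)$.
This region lies at distance at least $vt$ from $X(t)\in[0,vt]$.
The pulse has mass at most $2Ne^{-\kappa Nvt}$ at such distances from its centre. This completes Eq~\eqref{rate}.

\emph{Position.}
By Eq~\eqref{short}, $X(t)-ct$ varies by at most $Cd(kT)$ on $[kT,(k+1)T]$. Hence $X(t)/t\to c$.
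If the first moment $\int_0^\infty\tau(r)\,dr$ is finite, Eq~\eqref{rate} gives $\sum_kd(kT)<\infty$, so $X(t)-ct$ converges.
If $\tau$ decays exponentially, so do $d(t)$ and the remainder of this series, which proves the last assertion. \qed

\section*{Appendix 2: Steady regime for a finite group}

\subsection*{Invariance}

Positions are taken modulo a common translation.
If $g_l$ is the gap between the $l$-th and $(l+1)$-th individuals from the rear, then
\[
\sum_{i<j}|x_i-x_j|=\sum_{l=1}^{N-1}l(N-l)\,g_l .
\]
So $\pi$ can be normalised, and the gaps have the stated law. Summing their means gives Eq~\eqref{extent}.

Densities evolve in $L^1$ under a transport operator plus a bounded switching operator, and $\pi\in W^{1,1}$ lies in the domain of their sum.
It is thus enough to check the stationary equation at configurations with no ties.
Let $P$ be the number of pairs with a walker ahead of a stopped individual. There are three contributions.

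Transport contributes
\[
-v\sum_i\sigma_i\partial_{x_i}\pi=v\kappa\,[2P-k(N-k)]\,\pi .
\]
Switches out of the configuration contribute
\[
-\big[\mu_A(N-k)+\mu_Ik+(\alpha_A+\alpha_I)P\big]\pi .
\]
For switches into it, note that the $k$ walkers have $0,1,\dots,k-1$ walkers ahead of them.
The rates at which they would have just started add up to $kp(k-1)$.
Likewise, the rates at which the others would have just stopped add up to $(N-k)q(k+1)$.
These switches contribute
\[
\Big[kp(k-1)\frac{w_{k-1}}{w_k}+(N-k)q(k+1)\frac{w_{k+1}}{w_k}\Big]\pi=\big[kq(k)+(N-k)p(k)\big]\pi ,
\]
where a term with a zero prefactor is omitted.
The last bracket equals $\mu_Ik+\mu_A(N-k)+v\kappa\,k(N-k)$, so the three contributions sum to zero.

\subsection*{Convergence}

The rates lie in $[\Kmin,\Kmax]$. The law of the switching times on $[0,t]$ is therefore equivalent to that of $N$ independent Poisson clocks.
For independent clocks, on the event that each has rung, the times spent walking have a joint density. For each final $\sigma$, this density is positive on $(0,t)^N$.

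Two facts follow, for any initial configuration.
First, every set of positive $\pi$-measure has positive probability at all large times, because the cubes $(0,vt)^N$ exhaust the space of relative displacements.
The chain observed at integer times is thus $\pi$-irreducible and aperiodic.
Second, the singular part of the law at time $t$ has mass at most $Ne^{-\Kmin t}$, which bounds the probability that some individual has not switched.

An irreducible aperiodic chain on a countably generated space, with invariant probability $\pi$, converges in total variation from $\pi$-almost every point~\cite[Theorem 4]{RR}.
The second fact and the Markov property extend this to every point.
The distance to $\pi$ is nonincreasing, so convergence also holds in continuous time.

\subsection*{Propagation speed}

Let $\E$ denote expectation under $\pi$.
The stationary process is ergodic, so $t^{-1}\int_0^t\sigma_i\to\E k/N$ almost surely.
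This event is invariant under time shifts. By convergence in total variation, it has probability one from every initial configuration.
The law $\pi_k$ of $k$ is proportional to $\binom Nkw_k$, which gives Eq~\eqref{cN}.

This law satisfies $\pi_k(N-k)p(k)=\pi_{k+1}(k+1)q(k+1)$. Hence, for every function $\varphi$,
\begin{equation}\label{bd}
\E\big[(N-k)p(k)\,(\varphi(k+1)-\varphi(k))+kq(k)\,(\varphi(k-1)-\varphi(k))\big]=0 .
\end{equation}
Taking $\varphi(k)=k$ gives $\E f(k)=0$. Since $f''=\alpha_I-\alpha_A$, this reads
\begin{equation}\label{var}
(bN-\E k)\,\Theta(\E k)=f(\E k)=\tfrac12(\alpha_A-\alpha_I)\operatorname{Var}k .
\end{equation}
The variance is positive, which proves the sign rule.
Taking $\varphi(k)=(k-bN)^2$ and using Eq~\eqref{froot} gives
\[
2\Kmin\,\E(k-bN)^2\le\E\big[(N-k)p(k)+kq(k)\big]\le N\Kmax .
\]
So $\operatorname{Var}k\le N\Kmax/(2\Kmin)$, and Eq~\eqref{var} yields the bound in Eq~\eqref{sign}.
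This proves Theorem~\ref{finite}. \qed

\subsection*{Two limits}

As $\mu_A,\mu_I\to0$ at a fixed ratio, $w_k\to0$ for $0<k<N$ and $w_N\to(\mu_A/\mu_I)(\alpha_A/\alpha_I)^{N-1}$. This gives Eq~\eqref{rare}.

For large $N$, fix $u\in(0,1)$ and let $y$ be the position of the individual of rank $\lceil uN\rceil$ relative to that of rank $\lceil N/2\rceil$.
Summing the independent gaps, $\kappa Ny$ has variance $O(1/N)$, and its mean tends to $\ln[u/(1-u)]$.
This is the relation $m_*(y)=uN$ of the $\sech^2$ profile.

\section*{Appendix 3: Pulses of the complete model}

Consider a pulse of speed $c$, as a function of $y=x-ct$.
Both states are present, so the rates are bounded.
Summing Eqs~\eqref{kin} shows that $vA-c\eta$ is constant, and the constant is zero by integrability.
Hence $A=b\eta$ and $I=(1-b)\eta$, with $b=c/v\in(0,1)$.
The remaining equation is
\[
vb(1-b)\,\eta'=\eta\,\big[(1-b)F(b(N-m))-bG((1-b)m)\big],
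\]
that is, $\eta'=(H_b(m))'$.
Thus $\eta\in W^{1,1}$, and it vanishes at both infinities.
It follows that $\eta=H_b(m)$ and $H_b(N)=0$, which are Eqs~\eqref{profile} and~\eqref{speed}.

Conversely, let $b$ solve Eq~\eqref{speed}.
Since $F$ and $G$ are strictly increasing, $H_b$ is strictly concave.
It is $C^1$ on $[0,N]$ and vanishes at both ends, so it is positive in between.
The equation $m'=H_b(m)$ with $m(0)=N/2$ has then a unique solution, which increases from $0$ to $N$ and defines a pulse.

Because $\gamma_\bullet<1$, $F$ and $G$ are integrable on $(0,N)$.
Because $\mu_\bullet>0$, the left side of Eq~\eqref{speed} minus the right side tends to $+\infty$ as $b\to0$ and to $-\infty$ as $b\to1$.
So a root exists.

When $\gamma_A=\gamma_I=0$, Eq~\eqref{speed} reads $\Phi_A(b)=\Phi_I(1-b)$, with
\[
\Phi_\bullet(b)=\frac{\mu_\bullet}b+\frac{\alpha_\bullet N^{\beta_\bullet}}{\beta_\bullet+1}\,b^{\beta_\bullet-1}.
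\]
If $\beta_A,\beta_I\le1$, both functions are strictly decreasing and the root is unique.
In the symmetrical case $\Phi_A=\Phi_I=\Phi$, the value $b=1/2$ is a root, and
\[
\Phi'(1/2)=4\Big[\alpha\frac{\beta-1}{\beta+1}\Big(\frac N2\Big)^\beta-\mu\Big].
\]
If this is positive, $\Phi(b)-\Phi(1-b)$ is negative just below $1/2$ and positive near $0$.
There is then a root $b<1/2$, and $1-b$ is a third one.
This proves Theorem~\ref{nonlin}. \qed

\end{document}
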